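\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\xX}{\mathbf x}
\newcommand{\yY}{\mathbf y}
\newcommand{\aA}{\mathbf a}
\newcommand{\OO}{\mathbf 0}
\newcommand{\FF}{\mathbf F}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\spt}{\operatorname{spt}}

\title[A sharp entropy bound with a compactly supported weight]{A sharp lower bound for the entropy of closed hypersurfaces with a compactly supported weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernstein--Wang and Zhu proved that round spheres have the least entropy among closed hypersurfaces of $\Real^{n+1}$. We show, for every $n\geq2$, that this inequality survives, with the same sharp constant, when the Gaussian weight is lowered to a compactly supported weight that is strictly smaller away from the shrinking sphere. The weights we use increase to the Gaussian with a parameter $k$, and the inequality holds exactly when $k\geq k_n$, for a finite threshold $k_n>n^2/2$. We also find the exact range, $k>n^2/2$, in which the sphere is a local minimizer in the $L^1$ sense. The value of $k_n$ is not determined.
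\end{abstract}
\maketitle

\section{Introduction}

Let $\Phi(\xX)=(4\pi)^{-n/2}e^{-|\xX|^2/4}$ on $\Real^{n+1}$. Following Colding--Minicozzi \cite{CM}, the \emph{Gaussian area} and the \emph{entropy} of a hypersurface $\Sigma$ are
\begin{equation}
\FF[\Sigma]=\int_\Sigma\Phi\,d\Hn,\qquad
\lambda[\Sigma]=\sup_{\rho>0,\ \yY\in\Real^{n+1}}\FF[\rho\Sigma+\yY].
\end{equation}
Write $\Sn$ for the sphere of radius $\sqrt{2n}$ about the origin. Colding--Ilmanen--Minicozzi--White \cite{CIMW} showed that $\Sn$ has the least entropy among closed self-shrinkers. The inequality
\begin{equation}\label{BWZ}
\lambda[\Sigma]\geq\lambda[\Sn]
\end{equation}
for all closed hypersurfaces is due to Bernstein--Wang \cite{BW} for $2\leq n\leq6$ and to Zhu \cite{Zhu} in every dimension.

The constant in \eqref{BWZ} cannot be raised. We show that the weight can be lowered. For $0<k<\infty$ set
\begin{equation}
\Phi_k(\xX)=(4\pi e)^{-\frac n2}\left(1-\frac{|\xX|^2-2n}{4k}\right)_+^k ,
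\end{equation}
and define
\begin{equation}
\FF_k[\Sigma]=\int_\Sigma\Phi_k\,d\Hn,\qquad
\lambda^{(k)}[\Sigma]=\sup_{\rho>0,\ \yY\in\Real^{n+1}}\FF_k[\rho\Sigma+\yY].
\end{equation}
The weight $\Phi_k$ vanishes outside the ball of radius $\sqrt{2n+4k}$. It agrees with $\Phi$ on $\Sn$, is strictly less than $\Phi$ everywhere else, and increases to $\Phi$ as $k\to\infty$. Consequently $\lambda^{(k)}\leq\lambda$ and $\lambda^{(k)}[\Sn]=\lambda[\Sn]$.

\begin{thm}\label{MainThm}
For each $n\geq2$ there is a finite number $k_n>n^2/2$ with the following properties.
\begin{enumerate}
\item If $k\geq k_n$, then every closed hypersurface $\Sigma\subset\Real^{n+1}$ satisfies
\begin{equation}\label{MainIneq}
\lambda^{(k)}[\Sigma]\geq\lambda[\Sn].
\end{equation}
If $k>k_n$ and $\Sigma$ is connected, then equality holds if and only if $\Sigma$ is a round sphere.
\item If $0<k<k_n$, then \eqref{MainIneq} fails for some closed hypersurface.
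\end{enumerate}
\end{thm}

For every closed connected $\Sigma$ other than a round sphere one has $\lambda^{(k)}[\Sigma]<\lambda[\Sigma]$; see Remark \ref{StrictRem}. So \eqref{MainIneq} is strictly stronger than \eqref{BWZ}. It shows in particular that the tail of the Gaussian is not needed for the sharp bound.

\begin{cor}\label{MainCor}
For $n\geq2$ there are constants $R_n<\infty$ and $c_n>0$ such that every closed hypersurface in $\Real^{n+1}$ has a translate and dilate $\Sigma'$ with
\begin{equation}
\int_{\Sigma'\cap B_{R_n}}\Phi\,d\Hn\geq\lambda[\Sn]+c_n\int_{\Sigma'\cap B_{R_n}}\left(|\xX|^2-2n\right)^2d\Hn .
\end{equation}
\end{cor}

Earlier refinements of \eqref{BWZ} keep the Gaussian weight. Hershkovits--White \cite{HW} gave sharp entropy bounds for closed self-shrinkers in terms of their topology. Bernstein--Wang \cite{BW2}, for $n=2$, and S.~Wang \cite{Wang1}, for all $n$, proved that a closed hypersurface of nearly minimal entropy is Hausdorff close to a round sphere. The analogue of \eqref{BWZ} in higher codimension, raised by Colding--Minicozzi \cite{CM2}, is not addressed here; see \cite{Wang2} for self-shrinking two-spheres.

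The proof of \eqref{BWZ} rests on Huisken's monotonicity formula \cite{Huisken}, and we have no such formula for $\lambda^{(k)}$. We therefore use the mean curvature flow only to locate a possible counterexample. If \eqref{MainIneq} failed for arbitrarily large $k$, the counterexamples would have entropy tending to $\lambda[\Sn]$. A compactness argument for weak flows, built on \cite{BW,Zhu} and in the spirit of \cite{BW2,Wang1}, then shows that they bound regions converging to a ball in $L^1_{loc}$; see Proposition \ref{StabProp}. This convergence gives no control of the curvature or of the topology. The second step is a static inequality that needs neither, and whose range of validity we determine exactly. Let $B$ be the open ball bounded by $\Sn$.

\begin{thm}\label{LocalThm}
Let $n\geq2$.
\begin{enumerate}
\item For each $k>n^2/2$ there is an $\eta=\eta(n,k)>0$ such that \eqref{MainIneq} holds for every closed hypersurface $\Sigma$ that is the boundary of an open set $E$ with
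\[
\left|(E\,\triangle\,B)\cap 2B\right|<\eta .
\]
\item For $0<k\leq n^2/2$, inequality \eqref{MainIneq} fails for hypersurfaces arbitrarily close to $\Sn$ in $C^\infty$.
\end{enumerate}
\end{thm}

The first part is related to Fuglede's estimate for nearly spherical domains \cite{Fuglede} and to White's strong minimax property \cite{White}. Its proof also uses a centering argument of the kind introduced by Hersch \cite{Hersch}, and a truncation that is standard in isoperimetric problems \cite{Maggi}.

\begin{rem}
Theorem \ref{MainThm} falls short of identifying $k_n$. Its finiteness is proved by compactness, so we obtain no explicit upper bound for $k_n$ or $R_n$. The argument also uses the results of \cite{BW,Zhu} and is not a new proof of \eqref{BWZ}.
\end{rem}

\section{Notation}

Throughout, $n\geq2$. A \emph{closed hypersurface} is a non-empty, compact, smoothly embedded hypersurface without boundary. We write $B_r(\yY)$ for an open ball, $B_r=B_r(\OO)$ and $R=\sqrt{2n}$, so that $B=B_R$. Lebesgue measure is denoted by $|\cdot|$, and $\mu_\Sigma=\Hn\lfloor\Sigma$. For a set $E$ of locally finite perimeter, $\partial^*E$ is its reduced boundary and $|D\chi_E|=\Hn\lfloor\partial^*E$. The functionals $\FF$ and $\lambda$ are extended to measures as in \cite{BW}.

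Set $\lambda_n=\lambda[\Sn]$. By \cite[Lemma 7.10]{CM} and Stone's computation \cite{Stone},
\begin{equation}\label{StoneEqn}
\lambda_n=\FF[\Sn],\qquad \lambda_1>\tfrac32>\lambda_2>\lambda_3>\cdots>1 .
\end{equation}

Let $q=(|\xX|^2-2n)/4$ and $\Phi_\infty=\Phi$. Up to the common factor $(4\pi e)^{-n/2}$, the weights $\Phi_k$ and $\Phi_\infty$ are $(1-q/k)_+^k$ and $e^{-q}$. When $s=q/k<1$ is non-zero,
\[
\frac{\partial}{\partial k}\Big(k\log(1-q/k)\Big)=\log(1-s)+\frac{s}{1-s}>0 .
\]
Hence, for $k<l\leq\infty$,
\begin{equation}\label{OrderEqn}
\Phi_k\leq\Phi_l,\qquad\text{with strict inequality on }\{\Phi_l>0\}\setminus\Sn .
\end{equation}
We record the elementary properties of $\lambda^{(k)}$ that will be needed.

\begin{lem}\label{BasicLem}
Let $\Sigma$ be a closed hypersurface and $0<k<\infty$.
\begin{enumerate}
\item If $\Sigma_i\to\Sigma$ smoothly and $\liminf\FF_k[\rho_i\Sigma_i+\yY_i]>1$, then a subsequence of $(\rho_i,\yY_i)$ converges in $(0,\infty)\times\Real^{n+1}$. In particular, the supremum defining $\lambda^{(k)}[\Sigma]$ is attained when it exceeds $1$.
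\item The function $k\mapsto\lambda^{(k)}[\Sigma]$ is non-decreasing and continuous.
\item If $G$ is an $L$-bi-Lipschitz diffeomorphism of $\Real^{n+1}$, then $\lambda^{(k)}[G(\Sigma)]\leq L^{2n}\lambda^{(k)}[\Sigma]$.
\item There are numbers $\epsilon_k=\epsilon_k(n)$, tending to $0$ as $k\to\infty$, such that $\lambda^{(k)}[\Sigma]\leq\lambda_n$ implies $\lambda[\Sigma]\leq\lambda_n+\epsilon_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\rho_i\to0$, or if $\rho_i$ is bounded and $|\yY_i|\to\infty$, the integrals tend to $0$. If $\rho_i\to\infty$, a subsequence of $\rho_i\Sigma_i+\yY_i$ converges locally smoothly to the empty set or to a hyperplane $P$, and $\FF_k[P]\leq\FF[P]\leq1$.

(2) Monotonicity is \eqref{OrderEqn}. For $k$ in a compact interval, the weights are supported in one ball and are uniformly continuous in $(k,\xX)$. The area of $\rho\Sigma+\yY$ in that ball is bounded independently of $(\rho,\yY)$, and continuity follows.

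(3) The weight $\Phi_k$ is a non-increasing function of $|\xX|$. So, for any $\mathbf z$ and $\rho$,
\[
\FF_k\big[\rho(G(\Sigma)-G(\mathbf z))\big]\leq\rho^nL^n\int_\Sigma\Phi_k\Big(\frac\rho L(\xX-\mathbf z)\Big)d\Hn=L^{2n}\FF_k\Big[\frac\rho L(\Sigma-\mathbf z)\Big].
\]

(4) We have $\Phi_k\geq(4\pi e)^{-n/2}$ on $B$. The hypothesis therefore gives $\Hn(\Sigma'\cap B_r)\leq C(n)r^n$ for all $r>0$ and every translate and dilate $\Sigma'$ of $\Sigma$. Since $0\leq\Phi-\Phi_k\leq\Phi$ and $\Phi_k\to\Phi$ locally uniformly, $\int_{\Sigma'}(\Phi-\Phi_k)\,d\Hn$ tends to $0$ as $k\to\infty$, uniformly over hypersurfaces obeying this area bound.
\end{proof}

\section{Weak Mean Curvature Flows}

This section lists the facts about weak flows that we quote. We use integral Brakke flows, their compactness, the monotonicity formula, the Gaussian density $\Theta$ and tangent flows as in \cite{Brakke,Ilmanen1,Ilmanen2}; a summary is given in \cite[Section 3]{BW}. A \emph{self-shrinking measure} is a non-zero integer rectifiable Radon measure whose varifold is stationary for $\FF$. It is the time $-1$ slice of a self-similar Brakke flow.

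\subsection{Collapsed flows}
The following notions are from \cite[Definitions 4.6 and 4.9]{BW}. An integral Brakke flow $\{\mu_t\}_{t\geq t_0}$ is \emph{non-collapsed at time $\tau$} if there are a time $s\in(t_0,\tau)$ and a ball of radius greater than $4\sqrt{n(\tau-s)}$ with two properties. First, in this ball the flow is smooth and of multiplicity one at all times near $s$. Second, $\spt\mu_s$ divides the ball into two components, each containing a closed ball of radius $2\sqrt{n(\tau-s)}$. Otherwise the flow is \emph{collapsed at time $\tau$}. A self-shrinking measure is collapsed if its flow is collapsed at time $0$. It is \emph{strongly non-collapsed} if its product with $\Real^m$ is non-collapsed for every $m\geq0$.

All flows below have bounded area ratios. We will use the following.
\begin{enumerate}
\item[(W1)] Let $\Sigma$ be a closed connected hypersurface. There are parallel hypersurfaces arbitrarily close to $\Sigma$ whose level set flows do not fatten \cite[11.3]{Ilmanen1}. If the level set flow of $\Sigma$ does not fatten, its canonical boundary motion provides an integral Brakke flow $\{\mu_t\}_{t\geq0}$ with $\mu_0=\mu_\Sigma$. It also provides an $L^1$-continuous family of sets $\Omega_t$, starting from the region enclosed by $\Sigma$, such that $|D\chi_{\Omega_t}|\leq\mu_t$, with equality for almost every $t$. See \cite[8.1 and 11.4]{Ilmanen1} and \cite[Theorem 3.10]{BW}.
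\item[(W2)] This flow becomes extinct at a time $T\in(0,\infty)$, is collapsed at time $T$, and has Gaussian density at least $1$ at some point $(\xX_0,T)$. See \cite[Lemma 5.1 and the proof of Proposition 5.2]{BW}.
\item[(W3)] A limit of integral Brakke flows that are collapsed at time $\tau$ is collapsed at time $\tau$. Any tangent flow at a point $(\yY,\tau)$ of a flow collapsed at time $\tau$ is collapsed at time $0$. See \cite[Proposition 4.10 and Corollary 4.11]{BW}.
\item[(W4)] If integral Brakke flows converge to a smooth flow of multiplicity one, then the convergence is smooth and of multiplicity one on compact subsets of the interior of the space-time domain. This is a consequence of Brakke's regularity theorem; see \cite[Proposition 3.7]{BW}.
\end{enumerate}

\subsection{Self-shrinking measures of least entropy}
For $m\geq2$, a compactly supported $m$-dimensional self-shrinking measure in $\Real^{m+1}$ has entropy at least $\lambda_m$, with equality only for $\mu_{\mathbb S^m}$. This is \cite[Proposition 4.3 and Corollary 6.3]{BW} for $m\leq6$, and was extended to all $m$ in \cite{Zhu}. The next statement is contained in the proof of \cite[Corollary 6.3]{BW} when $n\leq6$, and we repeat that argument.

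\begin{prop}\label{RigidProp}
If $\nu$ is a collapsed self-shrinking measure in $\Real^{n+1}$ with $\lambda[\nu]\leq\lambda_n$, then $\nu=\mu_{\Sn}$.
\end{prop}

\begin{proof}
By the result just quoted, it is enough to show that $\spt\nu$ is compact. Suppose it is not. For $n=2$ this contradicts \cite[Corollary 4.7]{BW}, by which a non-compact self-shrinking measure of entropy below $3/2$ is strongly non-collapsed.

Let $n\geq3$. By upper semicontinuity, the flow of $\nu$ has density at least $1$ at some $(\yY,0)$ with $\yY\neq\OO$. A tangent flow there is the flow of $\hat\nu\times\mu_\Real$, where $\hat\nu$ is a self-shrinking measure in $\Real^n$ \cite[Lemma 4.4]{BW}. We have $\lambda[\hat\nu]\leq\lambda_n<\lambda_{n-1}$, and by (W3) $\hat\nu$ is not strongly non-collapsed. In this situation \cite[Proposition 4.12]{BW} yields a compactly supported self-shrinking measure of some dimension $1\leq m\leq n-1$ with entropy less than $\lambda_{n-1}\leq\lambda_m$. For $m\geq2$ this is impossible by the quoted result. For $m=1$ the measure is a smooth embedded curve, as its entropy is below $3/2$ \cite[Proposition 4.2]{BW}. It is then the circle by \cite{AL}, contrary to \eqref{StoneEqn}.
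\end{proof}

\section{Hypersurfaces of Nearly Minimal Entropy}

Hausdorff closeness to a sphere does not say whether a hypersurface separates the inside of the sphere from the outside. As we need this information, we prove the following form of stability.

\begin{prop}\label{StabProp}
Let $\Sigma_j$ be closed connected hypersurfaces whose level set flows do not fatten, and suppose that $\limsup\lambda[\Sigma_j]\leq\lambda_n$. After passing to a subsequence, and translating and dilating each $\Sigma_j$, there are components $E_j$ of $\Real^{n+1}\setminus\Sigma_j$ with $\chi_{E_j}\to\chi_B$ in $L^1_{loc}$.
\end{prop}

\begin{proof}
Let $\mu^j_t$ and $\Omega^j_t$ be given by (W1). By (W2), we may translate and rescale so that each flow starts at time $-1$, is collapsed at time $0$, and has density at least $1$ at $(\OO,0)$. The entropy bound gives uniform area ratios. Hence a subsequence converges to an integral Brakke flow $\mathcal K=\{\mu_t\}_{t\geq-1}$ with $\lambda[\mu_t]\leq\lambda_n$ for all $t$.

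\emph{Step 1: the limit is the shrinking sphere.} For $-1\leq t<0$ put
\[
G(t)=\int(-t)^{-\frac n2}\,\Phi\left(\frac{\xX}{\sqrt{-t}}\right)d\mu_t .
\]
The corresponding integrals for $\mu_t^j$ are at least $1$ by monotonicity, and they converge to $G(t)$ because of the area ratio bounds. So $\Theta_{(\OO,0)}(\mathcal K)\geq1$. By (W3), a tangent flow to $\mathcal K$ at $(\OO,0)$ is collapsed at time $0$. Its entropy is at most $\lambda_n$, so it is the shrinking sphere by Proposition \ref{RigidProp}. Thus
\[
\lambda_n=\Theta_{(\OO,0)}(\mathcal K)\leq G(t)\leq\lambda[\mu_t]\leq\lambda_n .
\]
Equality in the monotonicity formula forces $\mathcal K$ to be self-similar on $[-1,0)$, as in the proof of \cite[Lemma 8]{Ilmanen2}. It therefore coincides with its tangent flow:
\begin{equation}\label{LimitEqn}
\mu_t=\mu_{\sqrt{-t}\,\Sn}\qquad\text{for }-1\leq t<0 .
\end{equation}

\emph{Step 2: away from the sphere, the regions do not change with time.} Fix $\aA_1$ with $|\aA_1|=3R$, let $\aA_0=\OO$, and set $D_i=B_{1/2}(\aA_i)$. For $i=0,1$ the function
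\[
\zeta_i(\xX,t)=\Big(\tfrac{3n}2-|\xX-\aA_i|^2-2n(t+1)\Big)_+^3
\]
is the usual spherical barrier, and $\int\zeta_i\,d\mu^j_t$ is non-increasing in $t$ \cite{Brakke,Ecker}. The support of $\zeta_i(\cdot,-1)$ misses $\Sn$, so this integral tends to $0$ at $t=-1$ by \eqref{LimitEqn}. Moreover, $\zeta_i\geq(3/4)^3$ on $D_i\times[-1,-\frac12]$. Hence
\[
\sup_{-1\leq t\leq-1/2}|D\chi_{\Omega^j_t}|(D_i)\leq\sup_{-1\leq t\leq-1/2}\mu_t^j(D_i)\longrightarrow0 .
\]
By the relative isoperimetric inequality in $D_i$, the fraction $|\Omega^j_t\cap D_i|/|D_i|$ is uniformly close to the set $\{0,1\}$ when $j$ is large. It is also continuous in $t$. After passing to a subsequence, it therefore converges, uniformly for $t\in[-1,-\frac12]$, to a constant $c_i\in\{0,1\}$.

\emph{Step 3: the two constants differ.} Choose $t_*\in(-1,-\frac12)$ such that $|D\chi_{\Omega^j_{t_*}}|=\mu^j_{t_*}$ for every $j$. By (W4) and \eqref{LimitEqn}, for large $j$ the restriction of $\mu^j_{t_*}$ to $B_{4R}$ is the area measure of a small normal graph over $\sqrt{-t_*}\,\Sn$. So $\chi_{\Omega^j_{t_*}}$ is almost everywhere constant on each side of this graph in $B_{4R}$, and it takes different values on the two sides. As $D_0$ is inside the graph and $D_1$ is outside, $c_0\neq c_1$.

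Finally, $|D\chi_{\Omega^j_{-1}}|=\mu^j_{-1}\to\mu_{\Sn}$. By compactness in $BV$, a subsequence of $\chi_{\Omega^j_{-1}}$ converges in $L^1_{loc}$ to a function that is constant on each component of $\Real^{n+1}\setminus\Sn$. By Step 2 it equals $c_0$ inside and $c_1$ outside. Take $E_j$ to be the bounded component of $\Real^{n+1}\setminus\Sigma_j$ if $c_0=1$, and the unbounded one if $c_0=0$.
\end{proof}

\section{Nearly Spherical Regions}

In this section we prove Theorem \ref{LocalThm}. Let $S$ be the unit sphere and $\omega$ its area. The coordinates $\xX=Re^t\theta$, with $\theta\in S$, identify $\Real^{n+1}\setminus\{\OO\}$ conformally with the cylinder $S\times\Real$, and $B$ with $\{t<0\}$. Let $A$ denote $n$-dimensional Hausdorff measure for the product metric. For a rectifiable set $\Gamma$,
\begin{equation}\label{CylEqn}
\FF_k[\Gamma]=\frac{\lambda_n}{\omega}\int_\Gamma g_k(t)\,dA,\qquad
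g_k(t)=e^{nt}\left(1-\frac{n(e^{2t}-1)}{2k}\right)_+^k .
\end{equation}
Expanding $\log g_k$ at $t=0$ gives
\begin{equation}\label{TaylorEqn}
g_k(t)=1-\Big(n+\frac{n^2}{2k}\Big)t^2-\gamma_kt^3+O(t^4),\qquad
\gamma_k=\frac{2n}3+\frac{n^2}k+\frac{n^3}{3k^2}>0 .
\end{equation}
The first three eigenvalues of $-\Delta$ on $S$ are $0$, $n$ and $2(n+1)$. The threshold $k=n^2/2$ comes from comparing the coefficient $n+n^2/(2k)$ with $n+1$.

\subsection{An inequality in the cylinder}
The boundary in the next lemma is not assumed to be a graph.

\begin{lem}\label{CylLem}
For each $0<\beta<n+1$ there is a $\delta>0$ with the following property. Let $E\subset S\times\Real$ have finite perimeter, with $\{t<-\delta\}\subset E\subset\{t<\delta\}$, and set
\[
f(\theta)=\int_\Real\big(\chi_E(\theta,t)-\chi_{\{t<0\}}\big)\,dt .
\]
If $\int_Sf=0$ and $\int_Sf\theta=0$, then
\begin{equation}
A(\partial^*E)-\omega\geq\beta\int_{\partial^*E}t^2\,dA .
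\end{equation}
\end{lem}

\begin{proof}
Write $\mathcal E=A(\partial^*E)-\omega$. Let $\mathbf n$ be the outer normal of $E$, and $\mathbf n_t$ its component along $\partial_t$. Note that $|f|\leq\delta$.

We first compare $t$ with $f$. For almost every $\theta$, the line $\{\theta\}\times\Real$ meets $\partial^*E$ in an odd number $N(\theta)$ of points, which are the jumps of $\chi_E$ along that line. On the set $S_1=\{N=1\}$ the single point is at height $f(\theta)$. By the area formula,
\[
A(\partial^*E)\geq\int_{\partial^*E}|\mathbf n_t|\,dA=\int_SN\geq\omega+2\Hn(S\setminus S_1).
\]
So $\Hn(S\setminus S_1)\leq\mathcal E/2$. Let $\psi=|\mathbf n_t|\chi_{S_1}(\theta)$, which takes values in $[0,1]$. The area formula also gives $\int_{\partial^*E}t^2\psi\,dA=\int_{S_1}f^2$ and
\[
\int_{\partial^*E}(1-\psi)\,dA=\mathcal E+\Hn(S\setminus S_1)\leq\tfrac32\mathcal E .
\]
Therefore
\begin{equation}\label{HeightEqn}
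\int_{\partial^*E}t^2\,dA\leq\int_Sf^2+\tfrac32\delta^2\mathcal E .
\end{equation}

Next we bound $\mathcal E$ from below. Let $0<\sigma<1$, and let $h$ be a smooth function on $S$ with $|\nabla h|^2\leq\sigma$. The unit vector field $Z=-\nabla h+\sqrt{1-|\nabla h|^2}\,\partial_t$ has divergence $-\Delta h$. The divergence theorem on $E\cap\{t>-2\delta\}$ gives
\[
A(\partial^*E)\geq\int_{\partial^*E}Z\cdot\mathbf n\,dA=\int_S\sqrt{1-|\nabla h|^2}-\int_Sf\Delta h .
\]
Since $\sqrt{1-u}\geq1-\frac u2-\frac{u^2}2$ on $[0,1]$, we obtain
\begin{equation}\label{DualEqn}
\mathcal E\geq\int_S\Big(-f\Delta h-\frac{1+\sigma}2|\nabla h|^2\Big).
\end{equation}

Let $P_r$ be the heat semigroup of $S$. For $s,\epsilon>0$ take
\[
h=\frac1s\int_\epsilon^{s+\epsilon}P_rf\,dr .
\]
As $S$ has non-negative Ricci curvature, $|\nabla P_rf|\leq\delta/\sqrt{2r}$; see \cite{BGL}. So $|\nabla h|^2\leq2\delta^2/s$, and \eqref{DualEqn} applies when $2\delta^2\leq\sigma s$. Decompose $f=\sum f_\kappa$ into eigenfunctions of $-\Delta$ with eigenvalues $\kappa$. By hypothesis only $\kappa\geq2(n+1)$ occur, and $h=\sum m_\kappa f_\kappa$ with
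\[
m_\kappa=e^{-\epsilon\kappa}\,\frac{1-e^{-s\kappa}}{s\kappa}\in(0,1].
\]
Thus \eqref{DualEqn} yields
\[
\mathcal E\geq\sum_\kappa\kappa m_\kappa\Big(1-\frac{1+\sigma}2m_\kappa\Big)\|f_\kappa\|_{L^2}^2
\geq\frac{1-\sigma}2\sum_\kappa\kappa m_\kappa\|f_\kappa\|_{L^2}^2 .
\]
Letting $\epsilon\to0$, we arrive at
\[
\mathcal E\geq\beta'\int_Sf^2,\qquad\beta'=(1-\sigma)\frac{1-e^{-2(n+1)s}}{2s}.
\]
Fix $\sigma$ and $s$ so small that $\beta'>\beta$. Then fix $\delta$ so that $2\delta^2\leq\sigma s$ and $1/\beta'+\frac32\delta^2\leq1/\beta$. The lemma now follows from \eqref{HeightEqn}.
\end{proof}

\subsection{Local minimality}
To apply Lemma \ref{CylLem}, we cut the region down to a thin shell and then center it.

\begin{proof}[Proof of Theorem \ref{LocalThm}(1)]
Since $k>n^2/2$, we may fix $\beta$ with $n+n^2/(2k)<\beta<n+1$. Take $\delta$ from Lemma \ref{CylLem}. By \eqref{TaylorEqn}, we may decrease it so that $g_k(t)\geq1-\beta t^2$ for $|t|\leq\delta$. Choose $0<d<R/4$ so small that the shell
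\[
\mathcal A=\{R-4d\leq|\xX|\leq R+4d\}
\]
lies in $\{|t|<\delta\}$, and $\max_{\mathcal A}\Phi_k\leq2\min_{\mathcal A}\Phi_k$.

\emph{Step 1: truncation.} We claim that, for small $\eta$, there are radii $r_-\in(R-2d,R-d)$ and $r_+\in(R+d,R+2d)$, with $\partial B_{r_\pm}$ transverse to $\Sigma$, such that
\begin{equation}\label{CutEqn}
\begin{split}
\Hn(E\cap\partial B_{r_+})&\leq\tfrac12\Hn\big(\Sigma\cap\{r_+<|\xX|<R+3d\}\big),\\
\Hn(\partial B_{r_-}\setminus E)&\leq\tfrac12\Hn\big(\Sigma\cap\{R-3d<|\xX|<r_-\}\big).
\end{split}
\end{equation}
For $r\in(R+d,R+2d)$, let $U_r=\{r<|\xX|<R+3d\}$ and $v(r)=|E\cap U_r|<\eta$. The shells $U_r$ satisfy a relative isoperimetric inequality with a constant depending only on $n$ and $d$. So, for small $\eta$,
\[
v(r)^{\frac n{n+1}}\leq C\,\Hn(\Sigma\cap U_r).
\]
Suppose that the first inequality in \eqref{CutEqn} fails for almost every $r$. Then $v>0$ on the interval and, almost everywhere,
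\[
-v'(r)=\Hn(E\cap\partial B_r)>\frac1{2C}\,v(r)^{\frac n{n+1}} .
\]
Integration gives $\eta^{1/(n+1)}\geq d/(2C(n+1))$, which is false for small $\eta$. Almost every sphere is transverse to $\Sigma$, so $r_+$ exists. The same argument applied to the complement of $E$ gives $r_-$.

Set $E'=(E\cap B_{r_+})\cup B_{r_-}$. Then $B_{R-2d}\subset E'\subset B_{R+2d}$ and $|E'\triangle B|<\eta$. Up to a null set, $\partial^*E'$ is contained in
\[
\big(\Sigma\cap\{r_-<|\xX|<r_+\}\big)\cup(E\cap\partial B_{r_+})\cup(\partial B_{r_-}\setminus E).
\]
Consider maps $T(\xX)=\rho\xX+\yY$ with $|\yY|+2R|\rho-1|\leq d$. Each of them sends $\{R-3d\leq|\xX|\leq R+3d\}$ into $\mathcal A$, where $\Phi_k$ varies by a factor of at most $2$. Hence \eqref{CutEqn} implies
\begin{equation}\label{CompareEqn}
\FF_k[T(\Sigma)]\geq\FF_k[\partial^*T(E')] .
\end{equation}
In addition, $B_{R-3d}\subset T(E')\subset B_{R+3d}$.

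\emph{Step 2: centering.} For $T$ as above, define
\[
\mathcal G_{E'}(\rho,\yY)=\int\big(\chi_{T(E')}-\chi_B\big)\Big(1,\frac{\xX}{|\xX|}\Big)\frac{d\xX}{|\xX|^{n+1}}\in\Real\times\Real^{n+1}.
\]
This is continuous in $(\rho,\yY)$. Since $dt\,d\theta=|\xX|^{-n-1}d\xX$, it equals $(\int_Sf,\int_Sf\theta)$, where $f$ is the function associated to $T(E')$ in Lemma \ref{CylLem}.

The map $\mathcal G_B$, defined with $B$ in place of $E'$, is smooth and vanishes at $(1,\OO)$. Its differential there is
\[
(\dot\rho,\dot\yY)\mapsto\Big(\omega\dot\rho,\ \frac{\omega}{(n+1)R}\,\dot\yY\Big),
\]
which is invertible. So $\mathcal G_B$ is a diffeomorphism on a small closed ball about $(1,\OO)$ that does not depend on $E$. On this ball, $|\mathcal G_{E'}-\mathcal G_B|\leq C\eta$. For small $\eta$, homotopy invariance of the degree shows that $\mathcal G_{E'}$ has a zero in it.

Let $T$ correspond to this zero. Lemma \ref{CylLem} applies to $T(E')$. Together with \eqref{CylEqn} and \eqref{CompareEqn}, it gives
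\[
\lambda^{(k)}[\Sigma]\geq\FF_k[T(\Sigma)]\geq\frac{\lambda_n}\omega\int_{\partial^*T(E')}(1-\beta t^2)\,dA\geq\lambda_n .\qedhere
\]
\end{proof}

\subsection{Failure of local minimality}
At $k=n^2/2$ the second variation is degenerate, and the cubic term decides the question.

\begin{proof}[Proof of Theorem \ref{LocalThm}(2)]
By Lemma \ref{BasicLem}(2), it suffices to treat $k=n^2/2$. By \eqref{CylEqn} and \eqref{TaylorEqn}, the graph $\Gamma_f=\{t=f(\theta)\}$ of a function that is small in $C^1$ satisfies
\begin{equation}\label{ExpandEqn}
\frac\omega{\lambda_n}\FF_k[\Gamma_f]=\omega+Q(f)-\gamma_k\int_Sf^3+O\big(\|f\|_{C^1}^4\big),
\end{equation}
where
\[
Q(f)=\int_S\Big(\frac12|\nabla f|^2-(n+1)f^2\Big).
\]
The form $Q$ is negative definite on the span of $1,\theta_1,\dots,\theta_{n+1}$. The spherical harmonic $h=(n+1)\theta_1^2-1$ is in the kernel of the associated bilinear form, and
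\[
\frac1\omega\int_Sh^3=\frac{8n(n-1)}{(n+3)(n+5)}>0 .
\]

Let $\Sigma_\epsilon=\Gamma_{\epsilon h}$ for small $\epsilon>0$. When $m=|\log\rho|+|\yY|$ is small, $\rho\Sigma_\epsilon+\yY$ is the graph of
\[
f=\epsilon h+\log\rho+R^{-1}\yY\cdot\theta+w,\qquad\|w\|_{C^1}\leq Cm(\epsilon+m).
\]
Substituting in \eqref{ExpandEqn}, we find constants $c,C>0$ such that
\[
\FF_k[\rho\Sigma_\epsilon+\yY]-\lambda_n\leq-cm^2-c\epsilon^3+Cm(\epsilon+m)^2+C(\epsilon+m)^4 .
\]
Since $Cm\epsilon^2\leq\frac c8m^2+C'\epsilon^4$, the right side is negative whenever $m$ and $\epsilon>0$ are small.

Suppose now that $\lambda^{(k)}[\Sigma_{\epsilon_i}]\geq\lambda_n$ for a sequence $\epsilon_i\to0$. By Lemma \ref{BasicLem}(1), the suprema are attained at points $(\rho_i,\yY_i)$, and a subsequence converges to some $(\rho,\yY)$. Then
\[
\lambda_n\leq\FF_k[\rho\Sn+\yY]\leq\FF[\rho\Sn+\yY]\leq\lambda_n .
\]
By \eqref{OrderEqn}, this forces $(\rho,\yY)=(1,\OO)$, which contradicts the previous paragraph. So $\lambda^{(k)}[\Sigma_\epsilon]<\lambda_n$ for all small $\epsilon>0$.
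\end{proof}

\section{Entropy Lower Bound}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $I$ be the set of $k\in(0,\infty)$ for which \eqref{MainIneq} holds for every closed hypersurface. We first show that $I$ is not empty.

If it were empty, there would be closed hypersurfaces $\Sigma_j$ with $\lambda^{(j)}[\Sigma_j]<\lambda_n$ for every $j\in\mathbb N$. Passing to a component does not increase $\lambda^{(j)}$, so we may assume that $\Sigma_j$ is connected. A nearby parallel hypersurface is the image of $\Sigma_j$ under an ambient diffeomorphism that is $C^1$ close to the identity. By (W1) and Lemma \ref{BasicLem}(3), we may therefore also assume that the level set flow of $\Sigma_j$ does not fatten.

Lemma \ref{BasicLem}(4) gives $\limsup\lambda[\Sigma_j]\leq\lambda_n$. Apply Proposition \ref{StabProp}. After passing to a subsequence, translating and dilating, $\Sigma_j=\partial E_j$ with $\chi_{E_j}\to\chi_B$ in $L^1_{loc}$. For large $j$, Theorem \ref{LocalThm}(1) with the fixed value $k=n^2$ then shows that
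\[
\lambda^{(j)}[\Sigma_j]\geq\lambda^{(n^2)}[\Sigma_j]\geq\lambda_n .
\]
This is a contradiction, so $I\neq\emptyset$.

By Lemma \ref{BasicLem}(2), $I$ is closed in $(0,\infty)$ and contains every number larger than one of its elements. By Theorem \ref{LocalThm}(2), $n^2/2\notin I$. Hence $I=[k_n,\infty)$ with $n^2/2<k_n<\infty$. This proves everything except the equality statement.

Round spheres give equality, by \eqref{StoneEqn} and \eqref{OrderEqn}. Conversely, let $k>k_n$ and let $\Sigma$ be connected with $\lambda^{(k)}[\Sigma]=\lambda_n$. Since $\lambda^{(k_n)}[\Sigma]\geq\lambda_n>1$, Lemma \ref{BasicLem}(1) provides a translate and dilate $\Sigma'$ with
\[
\lambda_n\leq\FF_{k_n}[\Sigma']\leq\FF_k[\Sigma']\leq\lambda_n .
\]
By \eqref{OrderEqn}, the non-empty set $\Sigma'\cap\{\Phi_k>0\}$ is contained in $\Sn$. As $\{\Phi_k>0\}$ is an open neighborhood of $\Sn$, the set $\Sigma'\cap\Sn$ is both open and closed in $\Sigma'$. Thus $\Sigma'=\Sn$.
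\end{proof}

\begin{rem}\label{StrictRem}
Let $\Sigma$ be closed and connected, and let $k<\infty$. If $\lambda^{(k)}[\Sigma]=\lambda[\Sigma]$, then this number exceeds $1$ by \eqref{BWZ}. So it is attained by some translate and dilate $\Sigma'$, which satisfies $\FF_k[\Sigma']=\FF[\Sigma']$. By \eqref{OrderEqn}, $\Sigma'=\Sn$. Hence $\lambda^{(k)}[\Sigma]<\lambda[\Sigma]$ unless $\Sigma$ is a round sphere.
\end{rem}

\begin{proof}[Proof of Corollary \ref{MainCor}]
Let $R_n=\sqrt{2n+4k_n}$. As $q\to0$,
\[
e^{-q}-(1-q/k_n)^{k_n}=\frac{q^2}{2k_n}+O(q^3).
\]
Together with \eqref{OrderEqn}, this gives a $c_n>0$ such that $\Phi\geq\Phi_{k_n}+c_n(|\xX|^2-2n)^2$ on $B_{R_n}$. By Theorem \ref{MainThm} and Lemma \ref{BasicLem}(1), some translate and dilate $\Sigma'$ has $\FF_{k_n}[\Sigma']\geq\lambda_n$. Since $\Phi_{k_n}$ vanishes outside $B_{R_n}$, integrating over $\Sigma'\cap B_{R_n}$ completes the proof.
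\end{proof}

\end{document}
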